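\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Saturation of Families of DFAs: A Short Proof and a Correction}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Automata over infinite objects}
\keywords{FDFAs, saturation, B\"uchi automata, lasso automata}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\maketitle

\begin{abstract}
A family of deterministic finite automata (FDFA) reads an ultimately periodic
word $ux^\omega$ as the pair $(u,x)$. It is fully saturated if its verdict
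depends only on the infinite word. It is saturated if this holds among the pairs
in which $x$ is a loop of its leading transition system. The main theorem of
Bohn, Li, L\"oding and Schewe (ICALP 2025) states that both properties are
decidable in polynomial time, with counterexamples of polynomial length. For
saturation we give a simpler proof, which consists of one disjointness test for
B\"uchi automata and one short lemma, and which also shows that the problem is
\NL-complete. For full saturation we show that the theorem is false: shortest
counterexamples can have superpolynomial length, and the problem is
\PSPACE-complete. That half of the theorem does hold when the number of leading
states is bounded.
\end{abstract}

\section{Introduction}

Two regular $\omega$-languages that contain the same ultimately periodic words
are equal~\cite{Buchi62,CNP93}. Such a language can therefore be described by
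automata on finite words that read a prefix $u$ and a period $x$ in place of
$ux^\omega$. In a \emph{family of DFAs} (FDFA)~\cite{Klarlund94,MS97,AF16}, a
leading transition system reads $u$, and the state it reaches selects a progress
DFA that reads $x$. FDFAs are used in automata learning~\cite{AF16,LCZL21} and,
more recently, in probabilistic model checking~\cite{BKS26}.

An infinite word has many representations $(u,x)$, and an FDFA may accept some
and reject others. If this never happens, the FDFA is \emph{fully saturated}. If
it never happens among the \emph{normalized} pairs, those in which $x$ returns
the leading system to the state reached by $u$, the FDFA is \emph{saturated}.
Bohn, Li, L\"oding and Schewe~\cite[Theorem~1]{BLLS25} state that each of these
properties can be tested in polynomial time, and that each failure is witnessed
by two pairs of polynomial length.

We give a simpler proof of the statement on saturation (\cref{thm:sat}). Group
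the loops on a leading state $q$ by the progress state they reach. Each group $K$
defines an $\omega$-language $U_qK^\omega$, where $U_q$ is the set of words
leading to $q$. The FDFA is saturated exactly when no language of an accepting
group meets a language of a rejecting group. One direction is immediate, and the
other is a rotation argument of a few lines.

We cannot prove the theorem of~\cite{BLLS25} in its entirety, because
\emph{its statement on full saturation is false} (\cref{thm:full}). The bound on
counterexamples fails unconditionally, already over two letters, and no
polynomial-time test exists unless $\PTIME=\PSPACE$. We prove instead that full
saturation is \PSPACE-complete, and that both claims hold for every fixed number
of leading states.

\smallskip\noindent\textbf{Organization.}
After the related work below, \cref{sec:prelim} fixes notation and recalls the
intersection test for B\"uchi automata. \Cref{sec:sat} contains the new proof,
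and \cref{sec:full} treats full saturation. \Cref{sec:conclusion} lists
consequences for earlier results.

\smallskip\noindent\textbf{Related work on the saturation problem.}
Calbrix, Nivat and Podelski~\cite{CNP93} asked for an efficient test of what is
here called full saturation. Ciancia and Venema~\cite{CV19} characterized this
property by invariance under shifting the period and under taking its powers.
Angluin, Boker and Fisman~\cite{ABF18} placed saturation in \PSPACE.

The only earlier polynomial-time test for saturation that we know is the one
in~\cite{BLLS25}. Its proof first characterizes saturation by the two
invariances, and then tests the first by comparing product DFAs. Provided that
this test succeeds, it shows that minimal progress DFAs have a monoid-like
structure. This reduces the second invariance to one word per state, and a
pumping argument bounds the powers to be tried. Our proof has a single test and
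needs no such characterization, no minimization and no bound on powers. The idea
of replacing one factor of a period and rotating it to the end, which we use in
\cref{lem:exchange}, is taken from the structure lemma of~\cite{BLLS25}.

\smallskip\noindent\textbf{Related work concerning the constructions.}
Languages of the form $UK^\omega$ go back to B\"uchi~\cite{Buchi62}. The union of
our accepting languages is the over-approximation of an FDFA that Li, Chen, Zhang
and Liu~\cite{LCZL21} use for learning. Our contribution is to compare it with
its rejecting counterpart and to show that this comparison decides saturation.
Our lower bound chains a prime number of automata in a cycle. This device comes
from the hardness proofs for aperiodicity by Cho and Huynh~\cite{CH91} and, for
inverse automata, by Birget, Margolis, Meakin and Weil~\cite{BMMW00}. A variant
appears in~\cite{BLLS25} for a different problem, almost saturation.

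\section{Preliminaries}\label{sec:prelim}

A \emph{transition system} $\T$ over a finite alphabet $\Sigma$ has a finite set
$Q$ of states, an initial state and a total, deterministic transition function.
We write $q\cdot x$ for the state reached from $q$ on $x$, and $\T(x)$ for the
state reached from the initial state. A DFA is a transition system with a set of
final states.

An \emph{FDFA} $\F$ consists of a \emph{leading} transition system $\T$ and a
\emph{progress} DFA $\D_q$ for each $q\in Q$. We abbreviate $\D_{\T(u)}$ to
$\D_u$ and put $U_q=\{u\in\Sigma^*\mid \T(u)=q\}$. The \emph{size} of $\F$ is
$(n,k)$, where $n=|Q|$ and $k$ is the largest number of states of a progress
DFA.\footnote{In~\cite{BLLS25} it is assumed that the state $\D_q(x)$ determines
$q\cdot x$. Our algorithms do not need this assumption, and the FDFAs in our
lower bounds for full saturation satisfy it.}

A \emph{pair} $(u,x)\in\Sigma^*\times\Sigma^+$ \emph{represents} the word
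$ux^\omega$, and it is \emph{normalized} if $\T(ux)=\T(u)$. If $\D_u$ accepts
$x$, then $\F$ \emph{accepts} the pair and its \emph{value} is $\F(u,x)=1$.
Otherwise $\F(u,x)=0$. A \emph{conflict} consists of two pairs that represent the
same word and have different values; it is normalized if both pairs are. Thus
$\F$ is \emph{saturated} if it has no normalized conflict, and \emph{fully
saturated} if it has no conflict.

Let $U$ be the language of one DFA, and let $K$ be the set of non-empty words
accepted by another. The textbook nondeterministic B\"uchi automaton $\B(U,K)$
for $UK^\omega$ consists of the two DFAs and a new state $\bullet$, which is its
only accepting state. The state $\bullet$ gets the outgoing transitions of the
initial state of the second DFA. Then every transition into a final state of
either DFA gets a copy that enters $\bullet$ instead. Runs start in the initial
state of the first DFA, or also in $\bullet$ if $\eps\in U$. So the words that
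reach $\bullet$ form $UK^*$, and the non-empty words that loop on $\bullet$ form
$K^+$. We use the usual lasso search in the following form.

\begin{lemma}\label{lem:lasso}
Let $\B(U,K)$ and $\B(U',K')$ have at most $N$ states each. One can decide in
polynomial time whether $UK^\omega$ meets $U'(K')^\omega$. If it does, one can
compute pairs $(u,x)\in UK^*\times K^+$ and $(v,y)\in U'(K')^*\times (K')^+$ with
$ux^\omega=vy^\omega$, together with the corresponding factorizations. All four
words have length at most $2N^2$.
\end{lemma}
\begin{proof}
The languages meet if, and only if, the product automaton has a path from an
initial state to some state $(\bullet,c')$, a non-empty path from there to some
state $(c,\bullet)$, and a non-empty path back to $(\bullet,c')$. Graph search
finds such paths, with labels $\alpha,\beta,\gamma$ of length at most $N^2$. Take
$(u,x)=(\alpha,\beta\gamma)$ and $(v,y)=(\alpha\beta,\gamma\beta)$, and cut the
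words at the visits to $\bullet$.
\end{proof}

\section{Saturation Problems}

\subsection{Deciding saturation in \PTIME}\label{sec:sat}

\begin{theorem}\label{thm:sat}
Saturation of an FDFA $\F$ is decidable in polynomial time. If $\F$ is not
saturated, the algorithm returns a normalized conflict of polynomial length.
\end{theorem}

The proof rests on the following observation. If the factors of a period are
indistinguishable from a word $r$, then they can be exchanged for $r$ one at a
time.

\begin{lemma}\label{lem:exchange}
Let $u\in\Sigma^*$ and $r,x_1,\dots,x_m\in\Sigma^+$ be such that, for each $i$,
the words $x_i$ and $r$ reach the same state of $\D_{ur^{i-1}}$. Put
$w_i=x_{i+1}\cdots x_m\,r^{i-1}$. If $\F(u,x_1\cdots x_m)\neq\F(u,r)$, then one
of the following sets is a conflict:
\[
  \{(ur^{i-1},rw_i),\ (ur^{i},w_ir)\}\quad(1\le i\le m),
  \qquad\quad
  \{(ur^m,r^m),\ (u,r)\}.
\]
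\end{lemma}
\begin{proof}
In each set, both pairs represent the same word. If no set is a conflict, then
\[
  \F(ur^{i-1},x_iw_i)=\F(ur^{i-1},rw_i)=\F(ur^{i},w_ir)
  \qquad(1\le i\le m),
\]
where the first equality holds by the hypothesis on $x_i$. Since
$w_ir=x_{i+1}w_{i+1}$ for $i<m$, these equalities combine to
$\F(u,x_1\cdots x_m)=\F(ur^m,r^m)$, which equals $\F(u,r)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:sat}]
For $q\in Q$ and a state $s$ of $\D_q$, let
\[
  K_{q,s}=\{x\in\Sigma^+\mid q\cdot x=q\text{ and }\D_q(x)=s\}.
\]
Call $U_qK_{q,s}^\omega$ \emph{positive} if $s$ is final, and \emph{negative}
otherwise. There are at most $nk$ such languages, each with a B\"uchi automaton
of at most $N=n+nk+1$ states. The algorithm uses \cref{lem:lasso} to test whether
a positive language meets a negative one.

Suppose that this does not happen. A normalized pair $(u,x)$ represents a word of
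$U_qK_{q,s}^\omega$ for $q=\T(u)$ and $s=\D_q(x)$. This language is positive if
the pair is accepted, and negative if it is rejected. Hence there is no
normalized conflict.

Now suppose that a positive $U_qK_{q,s}^\omega$ meets a negative
$U_{q'}K_{q',s'}^\omega$. As $U_qK_{q,s}^*=U_q$, \cref{lem:lasso} yields
normalized pairs $(u,x)$ and $(v,y)$ for the same word, where $u\in U_q$,
$v\in U_{q'}$, $x=x_1\cdots x_m$ with all $x_i\in K_{q,s}$, and
$y=y_1\cdots y_\ell$ with all $y_i\in K_{q',s'}$. The sequence
\[
  \F(u,x_1),\quad \F(u,x),\quad \F(v,y),\quad \F(v,y_1)
\]
starts with $1$ and ends with $0$, so two neighbors differ. If the middle two
differ, we have a normalized conflict. If the first two differ, apply
\cref{lem:exchange} with $r=x_1$. Since all $x_i$ loop on $q$, every
$\D_{ur^{i-1}}$ is $\D_q$, so the hypothesis holds, and every pair listed in the
lemma is normalized. The case of the last two is symmetric. In each case we find
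the conflict by evaluating $\F$ on $O(N^2)$ explicit pairs of length $O(N^4)$.
\end{proof}

\begin{corollary}
Saturation of FDFAs is \NL-complete.
\end{corollary}
\begin{proof}
The two languages and the three paths of \cref{lem:lasso} can be guessed in
logarithmic space, and \NL{} is closed under complement. For hardness, reduce
from emptiness of a DFA $\A$. Take one leading state and a progress DFA for
$\#L(\A)$, where $\#$ is a new letter. If $L(\A)$ is empty, every pair is
rejected. If $w\in L(\A)$, then $(\eps,\#w)$ and $(\eps,\#w\#w)$ form a
normalized conflict.
\end{proof}

\subsection{Full saturation}\label{sec:full}

For pairs that are not normalized, the exchanges of \cref{lem:exchange} take
place in different progress DFAs. We show that this changes the complexity of the
problem.

\begin{theorem}\label{thm:full}
The following statements hold.
\begin{enumerate}
\item For every prime $p$ there is an FDFA over two letters, of size $(n,2n)$
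  with $n=p(p+1)/2+1$, that is not fully saturated and in which every conflict
  contains a period of length at least $2^{p-1}$.
\item Full saturation is \PSPACE-complete, even for FDFAs that are saturated.
\item For every fixed number of leading states, one can decide full saturation in
  polynomial time and, if it fails, compute a conflict of polynomial length.
\end{enumerate}
\end{theorem}

Both lower bounds come from one construction. An \emph{injective automaton} is a
DFA with a partial transition function and exactly one final state, in which each
letter acts as a partial injection on the states. Let $p$ be prime, and let
$\A_0,\dots,\A_{p-1}$ be injective automata over $\Sigma$ with disjoint state
sets $Q_j$, initial states $\iota_j$ and final states $f_j$. Indices are taken
modulo $p$, and $\#$ is a new letter.

The leading system $\T$ is the union of the $\A_j$ with initial state $\iota_0$
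and with a $\#$-transition from each $f_j$ to $\iota_{j+1}$. All missing
transitions go to a new sink $\bot$. The progress DFA $\D_\bot$ accepts nothing.
For $q\neq\bot$, let
\[
  \D_q\text{ accept }x
  \quad\Longleftrightarrow\quad
  q\cdot x=q\text{ and }x\text{ contains }\#.
\]
This DFA runs $\T$ from $q$ and keeps one extra bit. The resulting FDFA $\F$
therefore has size $(n,2n)$, where $n=1+\sum_j|Q_j|$.

\begin{lemma}\label{lem:reduction}
The FDFA $\F$ is saturated. It is fully saturated if, and only if, no word is
accepted by all $\A_j$. Moreover, if $(u,x)$ is the rejected pair of a conflict,
then all $\A_j$ accept a common word that is shorter than $x$.
\end{lemma}
\begin{proof}
Let $L$ be the set of infinite words that contain infinitely many $\#$ and on
which $\T$ avoids $\bot$. By definition, $\F$ accepts $(u,x)$ exactly when the
pair is normalized and $ux^\omega\in L$. In particular, $\F$ is saturated. We
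claim that
\begin{equation}\label{eq:accept}
  \F(u,x)=1
  \quad\Longleftrightarrow\quad
  ux^\omega\in L\text{ and $p$ divides the number of $\#$ in $x$.}
\end{equation}
Both sides imply $ux^\omega\in L$, so assume this. Write
$x=x_0\#x_1\#\cdots\#x_m$ with $m\geq1$ and $x_i\in\Sigma^*$, and let
$q=\T(u)\in Q_j$. Each $\#$ moves the run to the next automaton, so
$q\cdot x^t\in Q_{j+tm}$ for all $t$. Hence $q\cdot x=q$ implies $p\mid m$.
Conversely, if $p\mid m$, then both $q$ and $q\cdot x$ lie in $Q_j$, and from
both the run reads $x_0\#$ without reaching $\bot$. So $x_0$ maps both states to
$f_j$, and injectivity gives $q\cdot x=q$. This proves~\eqref{eq:accept}.

If all $\A_j$ accept $w$, then $(w\#)^\omega\in L$, and by~\eqref{eq:accept} the
pairs $(\eps,(w\#)^p)$ and $(\eps,w\#)$ form a conflict.

Conversely, let $(u,x)$ be the rejected pair of a conflict. The other pair is
accepted, so $ux^\omega\in L$. With the notation above, \eqref{eq:accept} gives
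$p\nmid m$. For each $t\geq1$, the word $x_mx_0$ stands between two consecutive
letters $\#$ where the $t$-th copy of $x$ meets the next one. There it is read by
$\A_{j+tm}$, which must accept it because the run avoids $\bot$. Since $p$ is
prime, $j+tm$ takes every value modulo $p$. So all the automata accept $x_mx_0$,
which is shorter than $x$.
\end{proof}

\begin{proof}[Proof of \cref{thm:full}]
\emph{Long conflicts.}
Let $\Sigma=\{a\}$, and let $\A_j$ be a cycle of $j+1$ states whose final state
is the predecessor of its initial state. Then all $\A_j$ accept $a^t$ exactly
when $\lcm(1,\dots,p)$ divides $t+1$. By \cref{lem:reduction}, conflicts exist,
and each has a period of length at least $\lcm(1,\dots,p)\geq2^{p-1}$.%
\footnote{This estimate is Nair's~\cite{Nair82}. It is clear for $p=2$. For
$p=2h+1$, the integral $\int_0^1 z^h(1-z)^h\,dz$ lies in $(0,4^{-h}]$ and becomes
an integer when multiplied by $\lcm(1,\dots,p)$.}
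This proves~(1).

\emph{Hardness.}
It is \PSPACE-complete to decide whether a given list of injective automata
accepts a common word~\cite{BMMW00}.\footnote{Here is a direct reduction from the
intersection problem for DFAs $\C_1,\dots,\C_d$, which is
\PSPACE-complete~\cite{Kozen77}. Using an end marker, give each $\C_j$ a single
final state. The new alphabet is the disjoint union of their sets of transitions.
Let $\A_j$ have the states, initial state and final state of $\C_j$. A letter
that is a transition of $\C_j$ maps its source to its target and is undefined
elsewhere; all other letters act as the identity. Let $\A_0$ check that the input
is a sequence of rounds $t_1\cdots t_d$, where $t_j$ is a transition of $\C_j$
and the transitions of a round have the same label. It stores the position and,
inside a round, the label, so each letter is defined at only one state. The
automata $\A_0,\dots,\A_d$ are injective, and they accept a common word exactly
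when the $\C_j$ do.}
By Bertrand's postulate, we can make the length of the list prime by repeating an
entry, while at most doubling that length. Now \cref{lem:reduction} gives the
lower bound in~(2).

\emph{Upper bounds.}
Let $\F$ be any FDFA of size $(n,k)$. We repeat the proof of \cref{thm:sat} with
finer classes. The \emph{profile} of a word $x$ is the tuple
$(q\cdot x,\D_q(x))_{q\in Q}$, which a product DFA with at most $(nk)^n$ states
computes. Let $K_\tau$ be the set of non-empty words with profile $\tau$. Call
$U_qK_\tau^\omega$ positive if the $\D_q$-entry of $\tau$ is final, and negative
otherwise. As before, the word represented by a conflict lies in a positive and
in a negative language.

Conversely, suppose that a positive and a negative language meet, and take the
two pairs given by \cref{lem:lasso}. If they do not form a conflict, then one of
them has the wrong value for its language $U_qK_\tau^\omega$. That is, it has the
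form $(uz,x_1\cdots x_m)$ with $u\in U_q$, $z\in K_\tau^\ell$ and all
$x_i\in K_\tau$, and its value differs from $\F(u,r)$, where $r=x_1$. Words with
the same profile act alike on $\T$, so $\T(uz)=\T(ur^\ell)$. Hence one of the two
inequalities
\[
  \F(uz,x_1\cdots x_m)\neq\F(uz,r),
  \qquad
  \F(ur^\ell,r)\neq\F(u,r)
\]
holds. The second exhibits a conflict. The first yields one by
\cref{lem:exchange}, because the $x_i$ and $r$ reach the same state in every
progress DFA.

For fixed $n$, the number of languages and the sizes of their automata are
polynomial, which proves~(3). In general, the states of these automata have
descriptions of polynomial length. So the two languages and the three paths of
\cref{lem:lasso} can be guessed in polynomial space, and Savitch's theorem
completes the proof of~(2).
\end{proof}

\begin{remark}
Appendix~A in the arXiv version of~\cite{BLLS25} treats both kinds of saturation
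at once. It asserts that if the value of $(u,ax)$ always equals that of $(ua,xa)$
and the progress DFAs are minimal, then $\D_u(x)=\D_u(y)$ implies
$\D_u(x^i)=\D_u(y^i)$. The derivation uses the step $\T(uy_1)=\T(u)$, which is
valid only for normalized pairs. The FDFA of \cref{thm:full}(1) with $p=2$ is a
counterexample with four leading states. It has the required invariance
by~\eqref{eq:accept}. The words $\#$ and $a\#$ reach the same state of $\D_\eps$,
and still do after minimization. But $\D_\eps$ rejects $\#\#$ and accepts
$a\#a\#$. The argument of~\cite{BLLS25} for normalized pairs is not affected.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Saturation of an FDFA amounts to the disjointness of two small B\"uchi automata
and is \NL-complete, whereas full saturation is \PSPACE-complete. FDFAs and DFAs
for the words $u\$x$ translate into each other with polynomial overhead, so the
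decision problem of~\cite{CNP93} is \PSPACE-complete as well.

Of the two learning algorithms in~\cite{BLLS25}, the passive one needs only the
test for saturation, which stands. The analysis of the active one relies on a
polynomial-time test for full saturation with short counterexamples, so it needs
a new argument. We leave open whether fully saturated FDFAs can be learned in
polynomial time when every hypothesis must itself be fully saturated.

\end{document}
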